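\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title[Radial NLS on the 3d ball below the Gibbs regularity]{Almost sure well posedness for the radial nonlinear Schr\"odinger equation on the 3d ball below the Gibbs regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic NLS on the unit ball of $\R^3$ with radial Gaussian data whose $n$th coefficient has size $n^{-\alpha}$. Bourgain and Bulut proved almost sure convergence of the truncated solutions in the Gibbs case $\alpha=1$, and Burq, Camps, Sun and Tzvetkov proved it locally in time for $\alpha>17/18$. We prove it locally in time for all $\alpha>5/6$, with a polynomial rate. The solution differs from a phase rotation of its data by a function in $H^\rho$, where $\rho<3\alpha-2$ is arbitrary. For $\alpha=1$ these conclusions hold for all time.

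The main tools are an essentially sharp lattice point count for the nonlinearly shifted frequencies, and an induction which controls Picard iterates of every order through their first derivative in the Gaussian variables.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the cubic Schr\"odinger equation on the unit ball $B\subset\R^3$,
\[
\textrm{(NLS)}\qquad iu_t+\Delta u-|u|^2u=0,\qquad u|_{t=0}=\phi,\qquad u|_{\partial B}=0,
\]
with rough random radial data. Let $e_n(x)=\sin(n\pi|x|)/(\sqrt{2\pi}\,|x|)$ be the normalized radial eigenfunctions, and define $H^s$ by the norm $(\sum n^{2s}|\hat f(n)|^2)^{1/2}$, where $f=\sum\hat f(n)e_n$. We take
\begin{equation}\label{data}
\phi=\sum_{n\ge1}\frac{g_n(\omega)}{(n\pi)^\alpha}\,e_n ,
\end{equation}
with independent complex Gaussians normalized by $\E|g_n|^2=1$. Almost surely, $\phi\in H^s$ exactly when $s<\alpha-\frac12$.

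The scaling-critical space is $H^{1/2}$, and the deterministic local theory of Anton \cite{An} covers $\alpha>1$. The value $\alpha=1$ corresponds to the Gibbs measure. In that case Bourgain and Bulut \cite{BB} proved that the Galerkin approximations converge almost surely on every time interval. They use the invariance of the measure already in the local step, and absorb a logarithmic divergence by working on time intervals of length $1/\log N$. For $\alpha<1$ the invariance is unavailable and the logarithm becomes a power.

Burq, Camps, Sun and Tzvetkov \cite{BCST} recognized the divergent term as a shift of the frequency of the $n$th mode, of size $n^{2-2\alpha}$, and removed it by a gauge transformation. Combining this with the random averaging operators of Deng, Nahmod and Yue \cite{DNY1}, they proved almost sure local convergence for $\alpha>17/18$ (the value $15/16$ is also mentioned in their text). To our knowledge this is the best earlier result. The gauge has a price: the shifted frequencies are no longer squares, and the counting estimates lose powers of the frequency.

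We reach $\alpha>5/6$. In terms of the Sobolev regularity of the data, the threshold moves from $1/2$ in \cite{BB} and $4/9$ in \cite{BCST} to $1/3$. Starting from the gauge of \cite{BCST}, the argument has four steps.
\begin{itemize}
\item[(i)] We count resonant quadruples of shifted frequencies with no power loss.
\item[(ii)] We bound the linearization of the nonlinearity at two arbitrary, possibly dependent, odd polynomials in the Gaussians. The bound involves only their first derivatives.
\item[(iii)] By the chain rule, step (ii) reproduces its own hypotheses. It therefore controls Picard iterates of every order.
\item[(iv)] These iterates generate a random Banach space, in which the solution and the gauge are found together by a contraction argument.
\end{itemize}

\subsection{The truncated equations and the main result}

Let $P_N$ be the projection onto $e_1,\dots,e_N$, with $P_\infty$ the identity. For $N\in\mathbb N$ and $N\le K\le\infty$, let $u_{N,K}$ solve
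\begin{equation}\label{trunc}
iu_t+\Delta u-P_K(|u|^2u)=0,\qquad u|_{t=0}=P_N\phi .
\end{equation}
Thus $u_{N,N}$ is the approximation of \cite{BB}. The function $u_{N,\infty}\in C(\R;H^2)$ is the global classical solution of (NLS) with truncated data; see \cite{An} and \cite[Section 1.1]{BCST}.

\begin{theorem}
Let $\frac56<\alpha\le1$ and $\rho<3\alpha-2$.

\textup{(a)} For each $T>0$ the following holds outside an event of probability at most $C_pT^p$, for every $p\ge1$. There is a distributional solution $u\in L^3([-T,T]\times B)$ of \textup{(NLS)} with data \eqref{data} such that, for every $s<\alpha-\frac12$,
\begin{equation}\label{conv}
\sup_{N\le K\le\infty}\|u_{N,K}-u\|_{C([-T,T];H^s)}\le C(\omega,s,T)\,N^{-c(s)},\qquad c(s)>0 .
\end{equation}
Moreover, with $\theta_n(t)=\pi^2n^2t+2\int_0^t\int_B|u|^2e_n^2\,dx\,dt'$,
\begin{equation}\label{struct}
u(t)-\sum_ne^{-i\theta_n(t)}\hat\phi(n)e_n\ \in\ C([-T,T];H^\rho).
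\end{equation}
In particular, almost surely these conclusions hold for some $T>0$.

\textup{(b)} If $\alpha=1$, then almost surely they hold for all $T<\infty$ and all $\rho<1$, with $c(s)$ independent of $T$.
\end{theorem}

Part (b) contains the theorem of \cite{BB}. It adds the convergence of the solutions of the untruncated equation, and the description \eqref{struct} for all time. A global result of this kind is announced as future work in \cite{BCST}. The exponent $3\alpha-2$ is the one predicted heuristically in \cite{BCST}, where the remainder is controlled in spaces $H^s$ with $s<\frac\alpha2+\frac14$.

The authors of \cite{BCST} expect $\alpha>\frac34$ to be the optimal range for their approach. We do not settle the range $\frac34<\alpha\le\frac56$, and we do not obtain global solutions for $\alpha<1$. Three separate parts of our proof become critical at $\frac56$: the use of Weil's bound in Section 3, the operator estimate in Section 5, and the summability of the increments of the gauge in Section 7.

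Several ideas come from elsewhere. The shifted frequencies and the mode-by-mode gauge are from \cite{BCST}. Lemma \ref{box} is an analogue, for a split quadratic form, of the bounds of Bourgain and Rudnick \cite{BR} for lattice points in spherical caps. The tensor norms and the distinction between simple and triple pairings follow \cite{DNY2}, and the noncommutative Khintchine inequality is applied to such tensors in \cite{Ka}. Expansions to high order appear in \cite{BOP,DNY2}. Inductive bounds through Malliavin derivatives are used for parabolic equations in \cite{LOTT}. The passage to all times in (b) is a form of Bourgain's invariant measure argument \cite{Bo}.

Sections 2--4 are deterministic and include step (i). Steps (ii), (iii) and (iv) occupy Sections 5, 6 and 7, and the theorem is deduced in Section 8.

\section{Notation and preliminaries}

We write $\jb x=1+|x|$. The letters $M,M',M_j,L_j,N_j$ denote powers of two, and $n\sim M$ means $M\le n<2M$; this set of integers is a \emph{block}. The sequence space corresponding to $H^s$ is $h^s$. Implicit constants never depend on $N$, $K$ or $T$, and $\eps>0$ is arbitrarily small.

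We may assume $\rho>\frac12$. Fix $s_*\ge\rho$ with $\frac56<s_*<\alpha$, and set
\[
\eta=10^{-3}\min\{\alpha-s_*,\ s_*-\tfrac56\},\qquad k_*=1+\lceil1/\eta\rceil,\qquad s_k=\alpha-4(k+1)\delta .
\]
Here $0<\delta\le\min\{\eta,\rho-\frac12\}$ is so small that
\begin{equation}\label{param}
s_{k_*}\ge s_*+500\eta,\qquad 3s_{k_*}-2\ge\rho .
\end{equation}
Finally put $\gamma=\delta/100$, $b=\frac12+\gamma$ and $\beta=\frac13+\delta$.

The substitution $u=\pi\sum a_n(\pi^2t)e_n$ turns \eqref{trunc} into
\begin{equation}\label{ode}
i\dot a_n=n^2a_n+1_{n\le K}\sum_{n_1,n_2,n_3}c(n,n_1,n_2,n_3)\,a_{n_1}\bar a_{n_2}a_{n_3},
\end{equation}
with $a(0)=P_Nz$, where $z_n=\kappa_ng_n$, $\kappa_n=\pi^{-1-\alpha}n^{-\alpha}$, and
\[
c(\mathbf n)=\int_0^\pi\prod_{j=0}^3\sin(n_jr)\,\frac{dr}{r^2},\qquad\mathbf n=(n_0,n_1,n_2,n_3).
\]
We work in the rescaled time from now on. Part (a) uses only that $0<\kappa_n\lesssim n^{-\alpha}$.

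Write $\int_0^\pi=\int_0^\infty-\int_\pi^\infty$ and use Fourier inversion in the first integral. This gives
\[
c(n,n',m,m')=\psi(n-n')-\psi(n+n')+\frac18\sum\pm E(n\pm n'\pm m\pm m'),
\]
where $\psi(k)=\frac\pi8\big|[-m,m]\cap[k-m',k+m']\big|$, and $E(k)=\int_\pi^\infty r^{-2}\cos(kr)\,dr=O(\jb k^{-2})$ for $k\in\Z$. Hence
\begin{equation}\label{c1}
|c(n,n',m,m')|\lesssim\min\{m,m'\}\Big(1+\frac{|n-n'|}{\max\{m,m'\}}\Big)^{-2}.
\end{equation}
For $\ell\ge1$ let $d_\ell(m,m')=c(\ell,\ell,m,m')-c(\ell-1,\ell-1,m,m')$. The same formula shows that
\begin{align}
|d_\ell(m,m')|&\lesssim(1+|2\ell-m|/M')^{-2}\qquad(m\sim M,\ m'\sim M',\ M\ge M'),\label{c2}\\
d_\ell(m,m)&=\tfrac\pi4\,1_{\ell\le m}+O(\ell^{-2}+\jb{\ell-m}^{-2}).\label{c3}
\end{align}

\subsection{The gauge}

For $1\le N\le\infty$ define
\[
\Lambda_n=\Lambda^N_n=n^2+\sigma_n^N,\qquad\sigma_n=\sigma_n^N=\frac\pi2\sum_{\ell\le n}\ \sum_{\ell\le m\le\min\{N,\ell^2\}}\kappa_m^2 .
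\]
The number $\sigma_n^N$ depends on $N$ only through $\min\{N,n^2\}$. Since $\alpha>\frac56$,
\begin{equation}\label{sigma}
0\le\sigma_n-\sigma_{n-1}\lesssim n^{-2/3},\quad|\sigma_n-\sigma_{n'}|\lesssim|n-n'|^{1/3},\quad|\Lambda_n-\Lambda_{n'}|\ge|n^2-n'^2| .
\end{equation}
Set
\[
h(\mathbf n)=(1-1_{n_0=n_1}-1_{n_0=n_3})\,c(\mathbf n),\qquad\Phi(\mathbf n)=\Lambda_{n_0}-\Lambda_{n_1}+\Lambda_{n_2}-\Lambda_{n_3}.
\]
For real $\Theta_n$, the sequence
\begin{equation}\label{ansatz}
a_n(t)=e^{-it\Lambda_n-i\Theta_n(t)}v_n(t)
\end{equation}
solves \eqref{ode} provided that $i\dot v=\mathcal N$ and $\dot\Theta=\mathcal G$, where
\begin{align}
\mathcal N_{n_0}&=1_{n_0\le K}\sum_{n_1,n_2,n_3}h(\mathbf n)e^{it\Phi(\mathbf n)}e^{i(\Theta_{n_0}-\Theta_{n_1}+\Theta_{n_2}-\Theta_{n_3})}v_{n_1}\bar v_{n_2}v_{n_3},\label{N}\\
\mathcal G_n&=2\sum_{m,m'}c(n,n,m,m')\,\bar a_ma_{m'}-\sigma_n^N .\label{G}
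\end{align}
Note that $\mathcal G_n$ is real.

\subsection{The function spaces}

Let $X^s$ be the space of sequences $x=(x_n(t))$ with norm
\[
\|x\|_s=\Big(\sum_nn^{2s}\|x_n\|_{H^b(\R)}^2\Big)^{1/2}.
\]
It embeds in $C(\R;h^s)$. Let $X_M$ be the subspace of sequences supported in $n\sim M$, with norm $\|x\|=\|x\|_0$.

The phases will belong to the space $\cM$ of sequences of $2\pi$-periodic functions
\begin{equation}\label{M}
\Theta_n(t)=\sum_{\ell\ge1,\ \lambda\in\Z}\xi_{\ell,\lambda}1_{n\ge\ell}\,e^{i\lambda t},\qquad\|\Theta\|_\cM=\sum\jb\lambda^\beta|\xi_{\ell,\lambda}|<\infty .
\end{equation}
Equivalently, $\|\Theta\|_\cM=\sum_\ell\|\Theta_\ell-\Theta_{\ell-1}\|_{\mathcal A}$, where $\Theta_0=0$ and $\|f\|_{\mathcal A}=\sum\jb\lambda^\beta|\hat f(\lambda)|$. This is a unital Banach algebra under pointwise multiplication, so $\Theta\mapsto e^{\pm i\Theta}$ is Lipschitz on bounded sets.

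Fix $\chi\in C_c^\infty(-2,2)$, real and equal to $1$ on $[-1,1]$. For $0<T\le\frac12$ put $\cI f(t)=\chi(t/T)\int_0^tf$. This depends only on $f|_{[-1,1]}$, and
\begin{align}
\|\cI f\|_{H^b}&\lesssim T^\gamma\|f\|_{H^{-1/2+2\gamma}},\label{I1}\\
\|\cI f\|_{\mathcal A}&\lesssim T^\delta\int\jb\tau^{-2/3+2\delta}|\hat f(\tau)|\,d\tau\lesssim T^\delta\|f\|_{L^2},\label{I2}
\end{align}
where $\cI f$ is periodized in \eqref{I2}. The first bound is standard \cite[Lemma 2.1]{GTV}. The second follows from $\|\cI e^{i\tau t}\|_{\mathcal A}\lesssim(|\tau|+T^{-1})^{\beta-1}$.

The next lemma exploits the gaps between consecutive frequencies.

\begin{lemma}\label{bil}
Let $M\ge M'$, let $x\in X_M$ and $y\in X_{M'}$ have norm one, let $|k(n,n')|\le1$, and put
\[
\zeta(t)=\sum_{n\sim M,\ n'\sim M'}k(n,n')e^{it(\Lambda_n\pm\Lambda_{n'})}x_n(t)y_{n'}(t).
\]
Then $\|\hat\zeta\|_{L^\infty}\lesssim1$ and $\|\hat\zeta\|_{L^1}\lesssim M$. Suppose further that the pairs with $n=n'$ are omitted when the sign is $-$. Then for $\lambda\in\R$ and $0<\eps<\frac12$,
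\begin{align}
\|e^{i\lambda t}\zeta\|_{H^{-b}}&\lesssim\jb\lambda^{1/3}M^{-1/3},\label{b1}\\
\int\jb{\tau+\lambda}^{-2/3+\eps}|\hat\zeta(\tau)|\,d\tau&\lesssim\jb\lambda^{1/3}M^{2\eps}(MM')^{-1/6},\label{b2}\\
\sum_{n,n'}\jb{\Lambda_n\pm\Lambda_{n'}+\lambda}^{-1}&\lesssim\jb\lambda^{2/3}M^\eps(M'/M)^{1/3}.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
We have $|\hat\zeta|\lesssim f*f'$, where $f=\sum_n|\hat x_n(\cdot-\Lambda_n)|$ and $f'=\sum_{n'}|\hat y_{n'}(\cdot\mp\Lambda_{n'})|$. By Cauchy--Schwarz,
\begin{equation}\label{L2}
\|f\|_{L^2}^2\lesssim\sup_\tau\sum_{n\sim M}\jb{\tau-\Lambda_n}^{-2b}\lesssim1,
\end{equation}
and likewise for $f'$. So $|\hat\zeta|\lesssim1$. Next fix the arguments of $\hat x$ and $\hat y$, apply Schur's test in $(n,n')$, and integrate, using $\int\|\hat x(\tau)\|_{\ell^2}d\tau\lesssim1$. For any interval $I$ of length $R\ge1$ this gives
\begin{equation}\label{window}
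\int_I|\hat\zeta|\lesssim\min\{M,1+R/M\}^{1/2}\min\{M',1+R/M'\}^{1/2},
\end{equation}
which includes the $L^1$ bound.

Now make the further assumption. Put $D=M$ if $M'\ge M/2$, and $D=M^2$ otherwise. Then $|\Lambda_n\pm\Lambda_{n'}|\ge D/2$. If $|\tau|\le D/4$, one of $\hat x_n,\hat y_{n'}$ is therefore evaluated at distance at least $D/8$ from the origin. With this restriction the corresponding sum in \eqref{L2} is $O(M^{-1})$. Thus
\begin{equation}\label{low}
|\hat\zeta(\tau)|\lesssim M^{-1/2}\qquad\text{for }|\tau|\le D/4 .
\end{equation}

If $|\lambda|\ge M/8$, then \eqref{b1} follows from $|\hat\zeta|\lesssim1$. Otherwise we use \eqref{low}, together with the bound $\int_{|\tau|\le2R}|\hat\zeta|^2\lesssim R/M$, which \eqref{window} gives for $R\ge D/4$. Summing over dyadic $R$ shows that the norm is $O(M^{-1/2})$.

For \eqref{b2} let $I_R=\int_{|\tau+\lambda|\le R}|\hat\zeta|$. If $R\ge M/8$, then \eqref{window} gives
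\[
I_R\lesssim\min\{R(MM')^{-1/2},(MM')^{1/2}\}\le R^{2/3}(MM')^{-1/6}.
\]
If $R<M/8$, it gives $I_R\lesssim1+(R/M')^{1/2}$. When $|\lambda|\ge M/8$ this is $O(R^{2/3}\jb\lambda^{1/3}M^{-1/3})$. When $|\lambda|<M/8$ we also have $I_R\lesssim RM^{-1/2}$ by \eqref{low}, and geometric means give
\[
I_R\lesssim R^{2/3}(M^{-1/3}+M^{-1/6}M'^{-1/3}).
\]
So $I_R\lesssim R^{2/3}\jb\lambda^{1/3}(MM')^{-1/6}$ in all cases. Now sum over dyadic $R$, using $I_R\lesssim(MM')^{1/2}$ for $R>M^2$.

In \eqref{b3}, the terms with $|\Lambda_n\pm\Lambda_{n'}|\ge2|\lambda|$ contribute $O(\sum|n^2\pm n'^2|^{-1})=O(M^\eps M'/M)$. In the other terms $n-n'$ takes $O(|\lambda|/M)$ values. If either $n'$ or $n-n'$ is fixed, the sum over $n$ is $O(M^\eps)$ by \eqref{sigma}. These terms therefore contribute $O(M^\eps\min\{M',|\lambda|/M\})$, which suffices.
\end{proof}

\section{A lattice point bound}

Near frequency $M$, the shift $\sigma_n$ is essentially constant on intervals of length $M^{2/3}$. We therefore count points of a quadric in boxes of that size. In this section $e(t)=e^{2\pi it}$, $Q(x)=x_1x_2-x_3x_4$ and $H=\lceil M^{2/3}\rceil$.

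\begin{lemma}\label{box}
Let $y\in\R^4$ with $M\le y_4\le4M$, and let $\mu$ be an integer with $0<|\mu|\lesssim M$. The number of $x\in\Z^4$ with $Q(x)=\mu$ and $|x-y|_\infty\le H$ is $O(M^{1+\eps})$.
\end{lemma}

\begin{proof}
Take $0\le w\in C_c^\infty(\R^4)$ with $w=1$ on $[-1,1]^4$. The number in question is at most
\[
\int_0^1\sum_xw\Big(\frac{x-y}H\Big)e\big(t(Q(x)-\mu)\big)\,dt .
\]
Use the Farey dissection of order $H$, writing $t=a/q+\vartheta$ with $q\le H$, $(a,q)=1$ and $|\vartheta|\le1/(qH)$. For fixed $q$ and $\vartheta$, the numerators which occur are those whose inverse $\bar a$ lies in a certain interval modulo $q$ (Kloosterman's refinement, see \cite[Chapter 20]{IK}). By Poisson summation, the sum over $x$ equals
\[
e(-\vartheta\mu)\,q^{-2}\sum_{m\in\Z^4}e\Big(-\frac{a\mu+\bar aQ(m)}q\Big)J_m,\qquad J_m=\int w\Big(\frac{x-y}H\Big)e\Big(\vartheta Q(x)-\frac{m\cdot x}q\Big)dx .
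\]
After completion, Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK} shows that the sum over $a$ of the exponential is $O(q^{1/2+\eps}(\mu,q)^{1/2})$.

Put $U=1+|\vartheta|H^2$, so that $U\le2H/q$. Stationary and nonstationary phase give
\[
|J_m|\lesssim H^4U^{-2}\Big(1+\frac H{qU}\,|m-q\vartheta\nabla Q(y)|\Big)^{-10},
\]
and hence
\[
\sum_m|J_m|\lesssim H^4U^{-2}\Big(1+\frac H{qU}\operatorname{dist}(q\vartheta y_4,\Z)\Big)^{-2}.
\]
On a dyadic range of $U$, the variable $\vartheta$ covers $O(1+qMU/H^2)$ periods of this distance function. The integral of the last factor over one period is $O(U/(MH))$. Therefore
\[
\int\sum_m|J_m|\,d\vartheta\lesssim H^3/M+qH\log(2M).
\]
Since $\mu\ne0$, the total is bounded by
\[
M^\eps\sum_{q\le H}q^{-3/2}(\mu,q)^{1/2}\Big(\frac{H^3}M+qH\Big)\lesssim M^{2\eps}\Big(\frac{H^3}M+H^{3/2}\Big)\lesssim M^{1+2\eps}.\qedhere
\]
\end{proof}

\begin{proposition}\label{energy}
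Let $1\le R\le2M$. The number of $\mathbf n\in[M/2,2M]^4$ with
\[
0<|n_0-n_1|\le R,\qquad0<|n_2-n_3|\le R,\qquad\lfloor\Lambda_{n_0}\rfloor-\lfloor\Lambda_{n_1}\rfloor=\lfloor\Lambda_{n_3}\rfloor-\lfloor\Lambda_{n_2}\rfloor
\]
is $O(M^{1+\eps}R)$. In particular,
\begin{equation}\label{L4}
\Big\|\sum_{n\sim M}e(t\lfloor\Lambda_n\rfloor)\Big\|_{L^4(0,1)}\lesssim M^{1/2+\eps}.
\end{equation}
\end{proposition}

\begin{proof}
With $x=(n_0-n_1,\,n_0+n_1,\,n_3-n_2,\,n_3+n_2)$, the equation reads
\[
Q(x)=\mu,\qquad\mu=\lfloor\sigma_{n_1}\rfloor-\lfloor\sigma_{n_0}\rfloor+\lfloor\sigma_{n_3}\rfloor-\lfloor\sigma_{n_2}\rfloor=O(1+R/H).
\]
Each value of $\mu$ accounts for $O(M^{1+\eps}R)$ solutions: fix $x_1,x_2$ and apply the divisor bound to $x_3x_4\ne0$. This settles the case $R\le H$, and also the solutions with $\mu=0$.

For $R>H$, divide $x$-space into cubes of side $H$. On each cube $\mu$ takes $O(1)$ values, by \eqref{sigma}. Since $x_3=(x_1x_2-\mu)/x_4$, prescribing $x_1,x_2,x_4$ up to $O(H)$ determines $x_3$ up to $O(H)$. So only $O(RM^2/H^3)=O(R)$ cubes contain a solution, and Lemma \ref{box} applies to each of them. For \eqref{L4}, take $R=M$ and add the $M^2$ solutions with $n_0=n_1$, $n_2=n_3$.
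\end{proof}

\section{The nonlinear term}

Expanding the phases in \eqref{N} as in \eqref{M} leads to a countable family of deterministic operators. An \emph{index} $\fp$ consists of intervals of integers $J_j\subset[N_j,2N_j)$ for $0\le j\le3$, an integer $\lambda$, and a value $N\le4\max N_j^2$ which fixes the frequencies $\Lambda^N$. Write
\[
L_1\ge L_2\ge L_3\ge L_4\qquad\text{and}\qquad M_1\ge M_2\ge M_3
\]
for the rearrangements of $(N_0,N_1,N_2,N_3)$ and of $(N_1,N_2,N_3)$. Thus $M_2\ge L_3$. Set
\[
|\fp|=L_1\jb\lambda,\qquad\nu=\frac{\min\{N_0,M_1\}}{L_1},\qquad\fc=L_1^{2\delta}\jb\lambda^{-\delta}L_4\Big(\frac{L_2}{L_1}\Big)^{5/3},
\]
and define $\cT=\cT_\fp$ by
\begin{equation}\label{T}
\cT(x_1,x_2,x_3)_{n_0}=\frac{L_1^\delta\,1_{J_0}(n_0)}{T^\gamma\jb\lambda^\beta}\ \cI\sum_{n_j\in J_j,\ j=1,2,3}h(\mathbf n)e^{it(\Phi(\mathbf n)+\lambda)}x_{1,n_1}\bar x_{2,n_2}x_{3,n_3}.
\end{equation}

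We regard the $X_{N_j}$ as real Hilbert spaces, and $\cT$ as a tensor with slots $0,1,2,3$. For a nonempty proper subset $S$ of the slots, $\|\cT\|_S$ is its norm as an operator from the Hilbert tensor product over $S$ to that over $S^c$. If $\|\cT\|$ is the trilinear norm and $\|\cT\|_\HS$ the Hilbert--Schmidt norm, then $\|\cT\|\le\|\cT\|_S=\|\cT\|_{S^c}\le\|\cT\|_\HS$.

A \emph{pairing} is an equality $n_j=n_{j'}$ with $j-j'$ odd. Split $\cT=\cT^A+\cT^B+\cT^{B'}$. Here $\cT^B$ collects the terms with $n_2=n_3\notin\{n_0,n_1\}$, and $\cT^{B'}$ those with $n_2=n_1\notin\{n_0,n_3\}$. These two parts are symmetric, and we only discuss the first. Write $\cT^B=\sum_m\cT^m$ according to the value $m=n_2=n_3$. The definition of $h$ has two consequences:
\begin{itemize}
\item in $\cT^B$ we have $n_0\ne n_1$;
\item in $\cT^A$ the value of any pairing is shared by a third index.
\end{itemize}
Let $\cT^o$ be the part of $\cT^A$ in which at least three indices coincide.

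\begin{lemma}\label{tensor}
For any distinct slots $j,j'$,
\begin{gather}
\|\cT^A\|_{\{j,j'\}}\lesssim\fc L_3^{1/3},\qquad\|\cT^A\|_{\{j\}}\lesssim\fc L_3^{2/3},\qquad\|\cT^o\|_{\{j,j'\}}\lesssim\fc,\label{t1}\\
\|\cT^A\|_\HS\lesssim\fc L_3^{5/6}L_4^{1/6},\label{t2}\\
\|\cT^m\|\lesssim\fc L_3^{-1/3},\qquad\|\cT^m\|_\HS\lesssim\fc(L_4/L_3)^{1/6}.\label{t3}
\end{gather}
If $\min\{N_0,M_1\}>M_2$, then also
\begin{equation}\label{t4}
\|\cT\|\lesssim\fc M_2^2L_1^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the sum in \eqref{T} multiplied by $\chi(t)1_{J_0}(n_0)$, or any of its parts. As a map into $\ell^2L^2_t$ it has Hilbert--Schmidt norm $O(L_1^3)$. Its time frequencies above $L_1^{20}$ therefore contribute a negligible $O(L_1^{-6})$ in $\ell^2H^{-1/2+2\gamma}$. On the remaining frequencies that norm is at most $CL_1^{60\gamma}$ times the $\ell^2H^{-b}$ norm. By \eqref{I1}, it suffices to prove the bounds for $\mathcal S$ as a map into $\ell^2H^{-b}$, with $\fc$ replaced by $L_1^\eps\jb\lambda^{1/3}L_4(L_2/L_1)^{5/3}$.

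In orthonormal Fourier coordinates, the kernel of $\mathcal S$ is dominated by
\[
|h(\mathbf n)|\ \big|\hat\chi(\tau_0-\tau_1+\tau_2-\tau_3-\Phi(\mathbf n)-\lambda)\big|\ \prod_j\jb{\tau_j}^{-b}.
\]
Since $\jb\tau^{-b}\in L^2$, each norm $\|\mathcal S\|_S$ is controlled by the supremum over $\mu\in\R$ of the same norm of the finite array $|h|1_{|\Phi-\mu|\le1}$. Also
\begin{equation}\label{HSsum}
\|\mathcal S\|_\HS^2\lesssim\sum_{\mathbf n}|h(\mathbf n)|^2\jb{\Phi(\mathbf n)+\lambda}^{-1}.
\end{equation}
In the proofs of \eqref{t1} and \eqref{t2}, call $n,n',m,m'$ the indices in the blocks $L_1,L_2,L_3,L_4$. By \eqref{c1} we always have $|h|\lesssim L_4(L_2/L_1)^2$.

\smallskip\noindent\emph{Proof of \eqref{t1}.}
Restrict to $\max\{|n-n'|,L_3\}\sim R$ with $R$ dyadic. Then $|h|\lesssim L_4(L_3/R)^2$, and necessarily $R/L_3\gtrsim L_1/L_2$. We claim that if two indices are fixed, the condition $|\Phi-\mu|\le1$ leaves $O(L_1^\eps R^{1/3})$ choices for the other two.

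Each free index is confined to an interval of length $O(R)$, unless the free indices are $n,n'$ and have opposite signs in $\Phi$. (For $n,n'$ with equal signs, use $|n-n'|\lesssim R$ and the monotonicity of $\Lambda$.) In the exceptional case $\sigma_n-\sigma_{n'}=O(R^{1/3})$. So by \eqref{sigma}, the relevant sum or difference of the two squares always takes $O(R^{1/3})$ values. A nonzero value has $O(L_1^\eps)$ representations. The value zero is a pairing, which in $\cT^A$ forces both free indices to equal a fixed one. This proves the claim.

If only one index is fixed, we also fix one of $m,m'$ and obtain $O(L_1^\eps L_3R^{1/3})$ choices. Schur's test and summation over $R$ give the first two bounds. In $\cT^o$ the phase is a difference of two frequencies, and any two indices determine the others up to $O(1)$ choices. This gives the third.

\smallskip\noindent\emph{Proof of \eqref{t2}.}
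By \eqref{HSsum} it suffices to show that the sum over the terms of $\cT^A$ satisfies
\[
\sum\jb{\Phi+\lambda}^{-1}\lesssim L_1^\eps\jb\lambda^{2/3}L_3^{3/2}L_4^{1/2}.
\]
Write $\Phi=\pm\Phi'+\Phi''$, where $\Phi'=\Lambda_n\pm\Lambda_{n'}$ and $\Phi''=O(L_3^2)$. If $\Phi'=0$, then three indices coincide and $L_1=L_3$; such terms contribute $O(L_3^{1+\eps})$. Assume $\Phi'\ne0$. If $|\lambda|\ge L_3^2$, apply \eqref{b3} for each $(m,m')$. If $|\lambda|<L_3^2$, the terms with $|\Phi'|\gg L_3^2$ are covered in the same way, by \eqref{b3} with $\lambda=0$.

For the remaining terms it is enough to show that each value of $\sum\pm\lfloor\Lambda_{n_j}\rfloor$ is taken $O(L_1^\eps L_3^{3/2}L_4^{1/2})$ times. By H\"older's inequality and \eqref{L4}, this follows from
\[
\Big\|\sum_{n,n':\ 0<|\Phi'|\lesssim L_3^2}e^{2\pi it(\lfloor\Lambda_n\rfloor\pm\lfloor\Lambda_{n'}\rfloor)}\Big\|_{L^2(0,1)}\lesssim L_1^\eps L_3 .
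\]
If $L_1\lesssim L_3$, this follows from \eqref{L4} again. Otherwise the sign is $-$ and $0<|n-n'|\lesssim L_3^2/L_1$, and it follows from Proposition \ref{energy}.

\smallskip\noindent\emph{Proof of \eqref{t3} and \eqref{t4}.}
In $\cT^m$ the phase is $\Lambda_{n_0}-\Lambda_{n_1}$, with $n_0\ne n_1$. Let $M\ge M'$ be $N_0,N_1$ in decreasing order. Then $L_3\le M$ and $M'/M\le L_4/L_3$. The first bound in \eqref{t3} follows by duality from \eqref{b1}, because $H^b$ is an algebra. The second follows from \eqref{HSsum} and \eqref{b3}.

For \eqref{t4}, fix the two lowest input indices. This shifts $\lambda$ by $O(M_2^2)$. The other two indices include $n_0$ and differ from the fixed ones, so they do not form a pairing where $h\ne0$. Apply \eqref{b1} and sum over the fixed indices by Cauchy--Schwarz. The total cost is $M_2^{2/3}\cdot M_2$.
\end{proof}

\section{Multilinear estimates (I)}

Write $\E_pZ=(\E Z^p)^{1/p}$ for $2\le p<\infty$. From now on constants may depend on $p$. A \emph{polynomial} $F$ is a polynomial in finitely many $g_n,\bar g_n$ with coefficients in a normed space. Its derivative $DF$ is a real linear map on $\ell^2$, with operator norm $\|DF\|$.

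We use two classical inequalities. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pi} states that
\begin{equation}\label{MP}
\E_p\|F-\E F\|\le\tfrac\pi2\,\E_p\|DF(g)g'\|,
\end{equation}
where $g'$ is an independent copy of $g$. In a Hilbert space the right side is $O(\E_p\|DF\|_\HS)$. The noncommutative Khintchine inequality \cite{LP} states that, for independent standard real Gaussians $\xi_j$ and the Schatten norm $S^q$ with $2\le q<\infty$,
\begin{equation}\label{NCK}
\E_q\Big\|\sum\xi_jA_j\Big\|_{S^q}\le C_q\max\Big\{\Big\|\Big(\sum A_jA_j^*\Big)^{1/2}\Big\|_{S^q},\ \Big\|\Big(\sum A_j^*A_j\Big)^{1/2}\Big\|_{S^q}\Big\}.
\end{equation}

The next lemma replaces two dependent polynomials by independent Gaussian vectors.

\begin{lemma}\label{gauss}
Let $F_1,F_2$ be odd polynomials with values in Hilbert spaces. Let $G_1,G_2$ be independent standard Gaussian vectors in the finite-dimensional real spans of their ranges. For a real linear, respectively bilinear, map $S$ into a normed space,
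\begin{align}
\E_p\|SF_1\|&\lesssim\E_p\|DF_1\|\ \E_p\|SG_1\|,\label{g1}\\
\E_p\|S(F_1,F_2)-\E S(F_1,F_2)\|&\lesssim\E_{2p}\|DF_1\|\ \E_{2p}\|DF_2\|\ \E_{2p}\|S(G_1,G_2)\|.\label{g2}
\end{align}
Moreover,
\begin{equation}\label{g3}
\|\E(F_1\otimes F_2)\|_\HS\lesssim\E_2\|DF_1\|\ \E_2\|F_2\| .
\end{equation}
\end{lemma}

\begin{proof}
Take $G_1,G_2$ independent of $g$. Given $g$, the vector $DF_1g'$ is Gaussian with covariance at most that of $\|DF_1\|G_1$. In law, the latter is the former plus an independent centered vector. Jensen's inequality therefore allows us to replace $DF_1g'$ by $\|DF_1\|G_1$ in any convex function. Since $\E F_1=0$, \eqref{g1} follows from \eqref{MP}.

In the same way, the left side of \eqref{g2} is bounded by a constant times $\E_{2p}\|DF_1\|\,\E_{2p}\|S(G_1,F_2)\|$ plus a symmetric term. Now apply \eqref{g1} to $F_2$ with $G_1$ fixed. Finally, if $C=\E(F_1\otimes F_2)$, then $\|C\|_\HS^2=\E\langle C^*F_1,F_2\rangle$. Cauchy--Schwarz and \eqref{g1} with $S=C^*$ give \eqref{g3}.
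\end{proof}

Let $\frac56<s<1$, and let $F$ be an odd polynomial with values in $X_M$. Call $F$ \emph{diagonal} if $F_n=\chi(t)\mu_ng_n$ with constants $\mu_n$. In that case put $[F]_{s,p}=M^s\max|\mu_n|$. Otherwise put
\[
[F]_{s,p}=M^s\Big(\E_p\|DF\|+\sup_{R\ge1}\ \min\{R,M\}^{2s-2}\,\E_p\|DF\,P_R\|_\HS\Big).
\]
These quantities increase with $s$ and $p$. Since $2-2s<\frac13$, \eqref{MP} gives
\begin{equation}\label{size}
\E_p\|F\|\lesssim M^{1/2-s}[F]_{s,p},\quad\text{and}\quad\E_p\|F\|\lesssim M^{2-3s}[F]_{s,p}\ \text{ if $F$ is not diagonal.}
\end{equation}

\begin{proposition}\label{key}
Let $\frac56<s<1$ and
\[
W=L_1^{3\delta}\jb\lambda^{-\delta}\nu^{2/3}(M_2L_4)^{5/6-s}.
\]
Insert odd polynomials $F_j\in X_{N_j}$ in at most two input slots of $\cT_\fp$. Let $\cL$ be the resulting multilinear map of the remaining inputs. Then, with all inputs and the output measured in $X^s$,
\[
\E_p\|\cL\|\lesssim W\prod[F_j]_{s,2p}.
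\]
If two slots are filled, then also $\E_p\|\cL\|_\HS\lesssim WL_4^{1/3}\prod[F_j]_{s,2p}$.
\end{proposition}

\begin{proof}
Put $\Pi=\fc M_2L_3^{-1/3}$ and $\Pi'=\Pi(L_3L_4)^{1/6}$. We first work in the unweighted norms, normalize $[F_j]_{s,2p}=N_j^s$, and show that
\begin{equation}\label{unw}
\E_p\|\cL\|\lesssim L_1^\delta\Pi,\qquad\E_p\|\cL\|_\HS\lesssim\Pi' .
\end{equation}

\smallskip\noindent\emph{The fluctuation.}
By \eqref{t3}, $\|\cT^B\|_\HS\lesssim\fc M_2^{1/2}\le\Pi$. Together with \eqref{t1} and \eqref{t2}, this gives $\|\cT\|_S\lesssim\Pi$ for every $S$, and $\|\cT\|_\HS\lesssim\Pi'$. This settles the case where no slot is filled.

Now fill one or two slots with independent standard Gaussian vectors, and view the result as an operator on the tensor product of the remaining inputs. Apply \eqref{NCK} once or twice. The Schatten norms which appear are those of $\cT$ viewed as an operator from $S$ to $S^c$, for various $S$. Each is at most $\|\cT\|_S^{1-2/q}\|\cT\|_\HS^{2/q}$, which is $O(L_1^\delta\Pi)$ for large $q$. The moments of the Hilbert--Schmidt norm are $O(\Pi')$. By Lemma \ref{gauss}, \eqref{unw} holds when one slot is filled, and it holds for $\cL-\E\cL$ when two are.

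\smallskip\noindent\emph{The mean.}
Let the filled slots be $j,j'$, with $N_{j'}\le N_j$, so that $N_{j'}\le M_2$. Put $C=\E(F_j\otimes F_{j'})$. Any part $\cT'$ of $\cT$ contributes at most $\|\cT'\|_{\{j,j'\}}\|C\|_\HS$ to $\|\E\cL\|_\HS$. By \eqref{g3} and \eqref{size}, $\|C\|_\HS\lesssim M_2^{1/2}$.

Unless both polynomials are diagonal, we even have $\|C\|_\HS\lesssim M_2^{1/3}$. If $F_{j'}$ is not diagonal, this follows from \eqref{g3} and \eqref{size}. If $F_{j'}$ is diagonal and $F_j$ is not, Gaussian integration by parts gives $C=\frac12\E(DF_j)(DF_{j'})^*$, so that $\|C\|_\HS\lesssim\E\|DF_jP_{2N_{j'}}\|_\HS\lesssim M_2^{1/3}$.

In these cases $\cT^A$ contributes $O(\fc L_3^{1/3}M_2^{1/3})=O(\Pi)$. If both polynomials are diagonal, only terms where $n_j=n_{j'}$ is a pairing survive in the mean. Then $\cT^A$ may be replaced by $\cT^o$, which contributes $O(\fc M_2^{1/2})=O(\Pi)$.

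Consider $\cT^B$, for which $N_2=N_3=M_2$. If $\{j,j'\}\ne\{2,3\}$, the operator defining $\|\cT^B\|_{\{j,j'\}}$ is block diagonal in $m$. Its norm is thus $O(\fc)$ by \eqref{t3}, and the contribution is $O(\fc M_2^{1/2})$. If $\{j,j'\}=\{2,3\}$, Cauchy--Schwarz in $m$ gives
\[
\|\cT^B(\cdot,F_2,F_3)\|\le\max_m\|\cT^m\|\ \|F_2\|\,\|F_3\|,
\]
and the same inequality holds for the Hilbert--Schmidt norms. By \eqref{t3} and \eqref{size}, the expectations are $O(\Pi)$ and $O(\Pi')$. This proves \eqref{unw}.

\smallskip\noindent\emph{The weights.}
Both assertions now follow from
\begin{equation}\label{weights}
\frac{N_0^s}{(N_1N_2N_3)^s}\Big(\frac{L_2}{L_1}\Big)^{5/3}L_4M_2L_3^{-1/3}\le\nu^{2/3}\Big(\frac{L_4}{L_3}\Big)^{1/6}(M_2L_4)^{5/6-s}.
\end{equation}
If $N_0\ge M_2$, then $M_2=L_3$, $M_3=L_4$ and $\nu=L_2/L_1$. The left side is at most $\nu^{5/3-s}L_3^{2/3-s}L_4^{1-s}$, which gives \eqref{weights}.

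If $N_0<M_2$, then $M_1=L_1$, $M_2=L_2$, $\{N_0,M_3\}=\{L_3,L_4\}$ and $\nu=N_0/L_1$. The left side is at most
\[
L_1^{1-2s}\Big(\frac{N_0}{M_3}\Big)^sL_4L_3^{-1/3}\le L_1^{1-2s}N_0^{2/3}\Big(\frac{L_4}{L_3}\Big)^{1-s}=\nu^{2/3}\Big(\frac{L_4}{L_3}\Big)^{1/6}\Big(\frac{L_1^2L_4}{L_3}\Big)^{5/6-s}.
\]
Since $L_1^2/L_3\ge M_2$, \eqref{weights} follows.
\end{proof}

\section{Multilinear estimates (II)}

We now iterate Proposition \ref{key}. A \emph{tree} of depth $0$ is an interval $J$ of integers in a block $M$. For this tree $\ft$ we set
\[
F_\ft=M^\delta\chi(t)1_Jz,\qquad|\ft|=M .
\]
A tree of depth $k\ge1$ is a quadruple $\ft=(\fp,\ft_1,\ft_2,\ft_3)$, where the largest depth of the $\ft_j$ is $k-1$ and $\ft_j$ belongs to the block $N_j$. It belongs to the block $N_0$, and we set
\[
F_\ft=\cT_\fp(F_{\ft_1},F_{\ft_2},F_{\ft_3}),\qquad|\ft|=|\fp|\,|\ft_1|\,|\ft_2|\,|\ft_3| .
\]
Each $F_\ft$ is a homogeneous polynomial of odd degree. We only consider depths up to $k_*$. The number of indices or trees of weight $|\fp|\le R$ or $|\ft|\le R$ then grows polynomially in $R$.

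\begin{proposition}\label{trees}
Let $\ft$ have depth $k$, and let $F=F_\ft\in X_M$. Then
\begin{equation}\label{tr1}
[F]_{s_k,p}\lesssim|\ft|^{-\delta}.
\end{equation}
If $k\ge1$, then for every interval $J\subset[M,2M)$ and every $t$,
\begin{equation}\label{tr2}
\E_p\Big|\sum_{m\in J}\bar z_mF_m(t)\Big|\lesssim M^{2/3-2s_k}|\ft|^{-\delta}.
\end{equation}
\end{proposition}

\begin{proof}
The case $k=0$ is clear. Let $k\ge1$, so that $M=N_0$. Write $F^j=F_{\ft_j}$, $s=s_{k-1}$ and $\varpi=(|\ft_1||\ft_2||\ft_3|)^{-\delta}$. By induction, $\prod[F^j]_{s,q}\lesssim\varpi$ for all $q$. The chain rule gives
\begin{equation}\label{chain}
DF=\sum_{j=1}^3\cL_j\,DF^j,
\end{equation}
where $\cL_j$ is $\cT_\fp$ with the two other inputs inserted. Proposition \ref{key} and H\"older's inequality give $M^s\E_p\|DF\|\lesssim W\varpi$.

Next consider $M^s\E_p\|\cL_jDF^jP_R\|_\HS$. If $F^j$ is not diagonal, use the operator norm of $\cL_j$. This gives the bound
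\[
W\varpi\min\{R,N_j\}^{2-2s}\le\nu^{-1/3}W\varpi\min\{R,M\}^{2-2s}.
\]
If $F^j$ is diagonal, the term vanishes unless $N_j\le R$, and then $L_4\le\min\{R,M\}$. Use the Hilbert--Schmidt norm of $\cL_j$, noting that $(M_2L_4)^{5/6-s}L_4^{1/3}\le L_4^{2-2s}$. Altogether,
\[
[F]_{s,p}\lesssim L_1^{3\delta}\jb\lambda^{-\delta}\nu^{1/3}\varpi .
\]
Passing from $s$ to $s_k$ gains a factor $M^{-4\delta}$. Since $\nu^{1/3}M^{-4\delta}\le L_1^{-4\delta}$, we obtain \eqref{tr1}.

Let $\Gamma$ be the sum in \eqref{tr2}. We have $\|D\Gamma\|\lesssim M^{-\alpha}\|F\|+\|1_Jz\|_{\ell^2}\|DF\|$. So \eqref{MP}, \eqref{size} and \eqref{tr1} give
\[
\E_p|\Gamma-\E\Gamma|\lesssim M^{1/2-2s_k}|\ft|^{-\delta}.
\]
Gaussian integration by parts gives $\E\Gamma=\sum_{m\in J}\kappa_m\E\,\partial F_m(t)/\partial g_m$. We split this according to \eqref{chain}.

If $F^j$ is not diagonal, Cauchy--Schwarz in $m$ bounds its contribution, in unweighted norms, by
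\[
M^{-s}\,\E\big(\|\cL_j\|_\HS\|DF^jP_{2M}\|_\HS\big)\lesssim M^{-2s}WL_4^{1/3}M^{1/3}\varpi\lesssim M^{2/3-2s_k}|\ft|^{-\delta}.
\]
A diagonal $F^2$ contributes nothing, since it enters conjugated. A diagonal $F^1$ forces $n_0=n_1=m$, and hence $n_3=m$. Its contribution is the expectation of $L_1^\delta T^{-\gamma}\jb\lambda^{-\beta}\cI(e^{i\lambda t}\zeta)(t)$. Here $\zeta$ or its conjugate is a sum as in Lemma \ref{bil}, formed from $F^2$ and $F^3$, with coefficients $O(M^{-2s}L_4[F^1]_{s,p})$. The $L^1$ and $L^\infty$ bounds on $\hat\zeta$ give
\[
|\cI(e^{i\lambda t}\zeta)|\lesssim T^\gamma\int\jb{\tau+\lambda}^{\gamma-1}|\hat\zeta|\,d\tau\lesssim T^\gamma L_1^\gamma M^{-2s}L_4\,[F^1]_{s,p}\|F^2\|\,\|F^3\| .
\]
In this case $\{N_2,N_3\}=\{L_1,L_4\}$. By \eqref{size}, the contribution is $O(\jb\lambda^{-\delta}L_1^{2\delta-1/3}M^{2/3-2s}\varpi)$, which suffices. A diagonal $F^3$ is treated in the same way.
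\end{proof}

The gain in the next statement is small, but it does not depend on $\delta$. This is why the expansion can be stopped at depth $k_*$.

\begin{proposition}\label{smooth}
Let $\frac12\le r\le s_*$. Insert polynomials $F_{\ft_j}$ in at most two input slots of $\cT_\fp$. Measure one remaining input in $X^r$, any others in $X^{s_*}$, and the output in $X^{r+\eta}$. The resulting map $\cL$ satisfies
\begin{equation}\label{sm1}
\E_p\|\cL\|\lesssim|\fp|^{-\delta}\prod|\ft_j|^{-\delta}.
\end{equation}
Consequently $\E_p\|F_\ft\|_{s_*}\lesssim|\ft|^{-\delta}$ if $\ft$ has depth $k_*$.
\end{proposition}

\begin{proof}
Let $U$ be the largest of $\nu^{-1}$, $M_2$ and the blocks $N_j$ of the filled slots. By \eqref{param} and \eqref{tr1}, $[F_{\ft_j}]_{s_*,2p}\lesssim N_j^{-500\eta}|\ft_j|^{-\delta}$. Apply Proposition \ref{key} with $s=s_*$. The change of norms costs at most $L_1^\eta\nu^{-1/2}$, so
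\[
\E_p\|\cL\|\lesssim L_1^{\eta+3\delta}\jb\lambda^{-\delta}U^{-500\eta}\prod|\ft_j|^{-\delta}.
\]
This gives \eqref{sm1} if $U\ge L_1^{1/100}$. Otherwise $\min\{N_0,M_1\}>L_1^{99/100}>M_2$, and the input slot of highest frequency is not filled. Then \eqref{t4} and \eqref{size} give the bound
\[
L_1^\eta\nu^{-1}\fc M_2^2L_1^{-1/3}\prod|\ft_j|^{-\delta}\le L_1^{-1/4}\jb\lambda^{-\delta}\prod|\ft_j|^{-\delta}.
\]

Trees of depth one satisfy $\E_p\|F_\ft\|_{1/2}\lesssim|\ft|^{-\delta}$, by \eqref{size} and \eqref{tr1}. Apply \eqref{sm1} inductively, with a deepest subtree in the remaining slot. At depth $k$ this gives the same bound at regularity $\min\{\frac12+(k-1)\eta,\,s_*\}$.
\end{proof}

\section{Further probabilistic considerations}

We collect the preceding estimates in one random constant. Let $A=A_T(z)$ be the supremum of $1$ and of the following quantities, where $J$ runs over the intervals in a block $M$:
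\begin{itemize}
\item $n^{s_*+\delta}|z_n|$ and $M^{1+\eta}\big|\sum_{m\in J}(|z_m|^2-\kappa_m^2)\big|$;
\item $\|F_\ft\|_\rho$ and $M^{1+\eta}\|\sum_{m\in J}\bar z_mF_{\ft,m}\|_{L^2_t}$, for trees of positive depth;
\item $\|F_\ft\|_{s_*}$, for trees of depth $k_*$;
\item the norms on $X^{s_*}$ of the maps $\cL$ of Proposition \ref{smooth}.
\end{itemize}
The centered sum in the first item has moments $O(M^{1/2-2\alpha})$. The other items are controlled by \eqref{param}, \eqref{size} and Propositions \ref{trees} and \ref{smooth}. In each family, the moments decay like a fixed negative power of a weight, and the number of members grows polynomially in that weight. Bounding the supremum by an $\ell^p$ sum with $p$ large, we obtain
\begin{equation}\label{A}
\sup_{0<T\le1/2}\E A_T^p<\infty\qquad\text{for every }p<\infty .
\end{equation}

Fix $z$ with $A<\infty$. The rest of this section is deterministic. Let $Z$ be the space of sums
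\[
v=x+\sum_{\operatorname{depth}(\ft)<k_*}\xi_\ft F_\ft,\qquad\|v\|_Z=\inf\Big(\|x\|_{s_*}+\sum|\xi_\ft|\Big),
\]
with $\xi_\ft\in\mathbb C$. Define $Y$ in the same way, using only trees of positive depth. Both are quotients of $X^{s_*}\oplus\ell^1$ by closed subspaces, so they are Banach spaces. The coefficients $\xi_\ft$ may depend on $z$ in any way. This is what allows the gauge to depend on the solution.

By the definition of $A$, for $1\le N\le\infty$ and $\ell\ge1$,
\begin{gather}
\|\chi P_Nz\|_Z\lesssim1,\qquad\|v\|_{s_*-1/2}\lesssim A\|v\|_Z,\qquad\|w\|_\rho\le A\|w\|_Y,\label{Z1}\\
\Big\|\sum_{\ell\le m\le N}\bar z_mw_m\Big\|_{L^2_t}\lesssim A\ell^{-1-\eta}\|w\|_Y,\label{Z2}\\
\|\cT_\fp(v_1,v_2,v_3)\|_Y\lesssim A\|v_1\|_Z\|v_2\|_Z\|v_3\|_Z .\label{Z3}
\end{gather}
In \eqref{Z2}, the $X^{s_*}$ component is handled by Cauchy--Schwarz, which gives $A\ell^{1/2-2s_*}$. For \eqref{Z3}, expand the three inputs. Three trees produce a tree, which is either a generator of $Y$ or has depth $k_*$ and lies in $X^{s_*}$. Every other term lies in $X^{s_*}$ by the last item in the list.

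We now solve the equation, allowing the perturbed data needed for part (b). For a real sequence $\Theta^0$ put $V_R(\Theta^0)=\sum_{\ell\le R}|\Theta^0_\ell-\Theta^0_{\ell-1}|$, with $\Theta^0_0=0$. Consider the system
\begin{equation}\label{fix}
w=\chi w^0-i\,\cI\mathcal N,\qquad\Psi=\cI\mathcal G,\qquad\text{where }v=\chi P_Nz+w,\quad\Theta=\Theta^0+\Psi .
\end{equation}

\begin{proposition}\label{local}
There is $c_0>0$, and for each $V\ge1$ there is $c(V)\in(0,1)$, with the following property. Suppose that
\[
T^\gamma A^2\le c(V),\qquad1\le N\le K\le\infty,\qquad\|w^0\|_{h^{s_*}}\le c_0,\qquad V_\infty(\Theta^0)\le V .
\]
Then \eqref{fix} has a unique solution with $\Psi$ real and $\|w\|_Y+\|\Psi\|_\cM\le1$. Let $(w^\infty,\Psi^\infty)$ be the solution for $N=K=\infty$, $w^0=0$, $\Theta^0=0$. Then $\|(1-P_N)w^\infty\|_\rho\lesssim N^{-\delta/3}$ and
\begin{equation}\label{stab}
\|w-w^\infty\|_Y+\|\Psi-\Psi^\infty\|_\cM\lesssim\|w^0\|_{h^{s_*}}+V_{\sqrt N}(\Theta^0)+N^{-\delta/3}.
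\end{equation}
\end{proposition}

\begin{proof}
Let $(w,\Psi)$ lie in the unit ball. Constants may depend on $V$, so $\|e^{\pm i\Theta}\|_\cM\lesssim1$.

Expand the four phase factors in \eqref{N} as in \eqref{M}. For each quadruple of blocks, the corresponding part of $\cI\mathcal N$ becomes
\[
T^\gamma L_1^{-\delta}\sum_\fp\xi_\fp\cT_\fp(v,v,v),\qquad\sum|\xi_\fp|\lesssim1 .
\]
Here we have replaced $N$ by $\min\{N,4L_1^2\}$ in the frequencies, which does not change them on these blocks. By \eqref{Z3}, this part is $O(T^\gamma AL_1^{-\delta})$ in $Y$.

For the phase, write $\mathcal G_\ell-\mathcal G_{\ell-1}=\mathrm I_\ell+\mathrm{II}_\ell+\mathrm{III}_\ell$, where
\begin{gather*}
\mathrm I_\ell=2\sum_{m\ne m'}d_\ell(m,m')\bar a_ma_{m'},\qquad\mathrm{II}_\ell=2\sum_m\big(d_\ell(m,m)-\tfrac\pi41_{\ell\le m}\big)|v_m|^2,\\
\mathrm{III}_\ell=\frac\pi2\Big(\sum_{m\ge\ell}|v_m|^2-\sum_{\ell\le m\le\min\{N,\ell^2\}}\kappa_m^2\Big).
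\end{gather*}

In $\mathrm I_\ell$ take $m\sim M$ and $m'\sim M'$, where by symmetry $M\ge M'$. Let $v^M$ be the restriction of $v$ to the block $M$. By Cauchy--Schwarz for $\ell\le2M$, and by direct summation for larger $\ell$,
\[
\sum_\ell\big\|(1+|2\ell-m|/M')^{-2}v^M_m\big\|\lesssim(MM')^{1/2}\|v^M\| .
\]
Expand the phases again and use \eqref{I2}, \eqref{c2} and \eqref{b2}. The contribution to $\|\cI\mathcal G\|_\cM$ is at most a constant times
\[
T^\delta M^{4\delta}(MM')^{1/3}\|v^M\|\,\|v^{M'}\|\lesssim T^\delta A^2M^{-\delta},
\]
by \eqref{Z1} and $s_*-\frac12\ge\frac13+5\delta$. By \eqref{c3} and \eqref{I2}, the terms $m\sim M$ of $\mathrm{II}_\ell$, summed over $\ell$, obey the same bound.

On $[-1,1]$ we have
\[
\frac2\pi\,\mathrm{III}_\ell=\sum_{\ell\le m\le N}(|z_m|^2-\kappa_m^2)+\sum_{\ell^2<m\le N}\kappa_m^2+2\operatorname{Re}\sum_{\ell\le m\le N}\bar z_mw_m+\sum_{m\ge\ell}|w_m|^2 .
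\]
In $L^2(-1,1)$ the four terms are $O(A\ell^{-1-\eta})$, $O(\ell^{-4/3})$, $O(A\ell^{-1-\eta})$ and $O(A^2\ell^{-2\rho})$. They are summable in $\ell$, and \eqref{I2} applies.

Thus $(\cI\mathcal N,\cI\mathcal G)$ is $O(T^\gamma A^2)$ in $Y\times\cM$. All the estimates were multilinear in $v$, $w$ and $e^{\pm i\Theta}$, so the Lipschitz constant in $(w,\Psi)$ obeys the same bound. The contraction principle gives the solution. The bound on $(1-P_N)w^\infty$ follows from \eqref{Z1} and the factor $L_1^{-\delta}$.

For \eqref{stab}, compare the two fixed point maps at $(w^\infty,\Psi^\infty)$. In $\mathcal N$, $\mathrm I$ and $\mathrm{II}$, the terms whose blocks all lie in $[1,\sqrt N]$ differ only through the values $\Theta^0_n$ with $n\le\sqrt N$. Their difference is therefore $O(V_{\sqrt N}(\Theta^0))$. The other terms sum to $O(N^{-\delta/3})$ in each map. Finally, replacing $N$ by $\infty$ changes $\mathrm{III}_\ell$ by $O(A\max\{\ell,\sqrt N\}^{-1-\eta})$.
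\end{proof}

\section{Proof of the theorem}

\subsection*{Part (a)}

We may assume $T\le\frac12$. By \eqref{A}, the condition $T^\gamma A_T^2\le c(1)$ fails with probability $O(T^p)$ for every $p$. Assume that it holds, and that $z\in h^s$ for all $s<\alpha-\frac12$.

Apply Proposition \ref{local} with $w^0=0$ and $\Theta^0=0$, and define $a^{N,K}$ by \eqref{ansatz}. For $K<\infty$ this is the solution of the finite system \eqref{ode} on $[-T,T]$, so it corresponds to $u_{N,K}$. Let $u$ correspond to $a^{\infty,\infty}$.

For $n\le\sqrt N$ we have $\Lambda^N_n=\Lambda_n^\infty$, and we use \eqref{stab}. For $n>\sqrt N$ we use the bound on $\|v\|_{s_*-1/2}$ in \eqref{Z1}. This gives
\[
\sup_{|t|\le T}\|a^{N,K}(t)-a^{\infty,\infty}(t)\|_{\ell^2}\lesssim AN^{-\delta/3}.
\]
Since $|a_n|\le|z_n|+|w_n|$, all these solutions are uniformly bounded in $h^s$ for $s<\alpha-\frac12$. Interpolation gives \eqref{conv} for finite $K$.

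The space $H^2$, which includes the Dirichlet condition, is an algebra. On it the $P_K$ are contractions converging strongly to the identity. Gronwall's inequality therefore shows that $u_{N,K}\to u_{N,\infty}$ in $H^2$ as $K\to\infty$, locally uniformly in time. So \eqref{conv} holds for $K=\infty$ as well.

By \eqref{G}, the phase $t\Lambda_n^\infty+\Psi_n^\infty(t)$ is the function $\theta_n$ of the theorem, in rescaled time. Since $w^\infty\in X^\rho$, \eqref{struct} follows.

It remains to pass to the limit in the equation. For $n\sim M$ we have $|e_n(x)|\lesssim\min\{M,|x|^{-1}\}$. By \eqref{M} and \eqref{L2},
\[
\Big\|\sum_{n\sim M}a_n(t)e_n(x)\Big\|_{L^2_t}\lesssim\min\{M,|x|^{-1}\}\,\|v^M\|,
\]
and the $L_t^\infty$ norm obeys this bound multiplied by $M^{1/2}$. The norm of this block in $L^3_{t,x}$ is therefore $O(M^{1/6+\eps}\|v^M\|)=O(AM^{-1/7})$, uniformly in $N$. Hence $u_{N,N}\to u$ in $L^3_{t,x}$. The cubic terms converge in $L^1_{t,x}$, and $u$ solves (NLS).

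\subsection*{Part (b)}

Let $\alpha=1$, and take $s_*=\rho\in(\frac56,1)$. We treat an interval $[0,T_*]$; negative times are handled in the same way.

For $N\le N'$, the sequence $\sigma^N-\sigma^{N'}$ vanishes for $n\le\sqrt N$. Its increments are $O(\sum_{m>N}\kappa_m^2)=O(1/N)$, so $V_N(\sigma^N-\sigma^{N'})\le C_*$ for an absolute constant $C_*$. Put $V=C_*T_*+1$ and $T=T_*/j_*$, with $j_*$ a large integer.

Let $\mu_F$ be the law of $z$. Let $\mu_{N'}$ and $\mu_G$ be the probability measures whose densities with respect to $\mu_F$ are proportional to $\exp(-\frac12\|P_{N'}\phi\|_{L^4}^4)$ and $\exp(-\frac12\|\phi\|_{L^4}^4)$. Since $P_{N'}\phi\to\phi$ in $L^4$ in probability (see \cite{BB}), these densities are uniformly bounded and converge in $L^1(\mu_F)$. Moreover $\mu_G$ is equivalent to $\mu_F$.

Let $S_{N'}(t)$ act by the flow of \eqref{ode} with $K=N'$ on the first $N'$ modes, and by the identity on the others. It preserves $\mu_{N'}$, by Liouville's theorem and conservation of energy. Define
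\[
\Sigma_{N'}=\big\{z:\ T^\gamma A_T(S_{N'}(jT)z)^2\le c(V)\text{ for }0\le j<j_*\big\}.
\]
Invariance and \eqref{A} give $\mu_{N'}(\Sigma_{N'}^c)\le C(T_*)T$. Hence the set of $z$ which belong to infinitely many $\Sigma_{N'}$ has $\mu_G$-measure at least $1-C(T_*)T$. As $T$ can be taken arbitrarily small, it suffices to prove the conclusions for such $z$. Constants may now depend on $T$ and $T_*$.

Let $z\in\Sigma_{N'}$, $N\le N'$ and $N\le K<\infty$, with $N$ large. Let $a$ and $a'$ correspond to $u_{N,K}$ and $u_{N',N'}$. We claim that for $0\le t\le T_*$,
\begin{equation}\label{ind}
\begin{gathered}
a(t)=e^{-i\Theta^0(t)}\big(P_Na'(t)+w^0(t)\big),\\
\|w^0(t)\|_{h^\rho}+V_{\sqrt N}(\Theta^0(t))\le CN^{-\delta/3},\qquad V_\infty(\Theta^0(t))\le C_*t+CN^{-\delta/3}.
\end{gathered}
\end{equation}
This is trivial at $t=0$. Suppose that it holds at $t_j=jT$. Apply Proposition \ref{local} with $z^{(j)}=S_{N'}(t_j)z$ in place of $z$, once with the parameters $(N,K,w^0(t_j),\Theta^0(t_j))$ and once with $(N',N',0,0)$. By uniqueness for the finite systems, for $0\le t\le T$,
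\begin{align*}
a(t_j+t)&=e^{-it\Lambda^N-i\Theta^0(t_j)-i\Psi(t)}\big(P_Nz^{(j)}+w(t)\big),\\
a'(t_j+t)&=e^{-it\Lambda^{N'}-i\Psi'(t)}\big(P_{N'}z^{(j)}+w'(t)\big).
\end{align*}
Comparing both pairs with $(w^\infty,\Psi^\infty)$ and using \eqref{Z1}, we find
\[
\|w-P_Nw'\|_\rho+\|\Psi-\Psi'\|_\cM\le CN^{-\delta/3}.
\]
Set
\[
\Theta^0_n(t_j+t)=\big[\Theta^0(t_j)+t(\sigma^N-\sigma^{N'})+\Psi(t)-\Psi'(t)\big]_{\min\{n,N\}} ,
\]
and define $w^0(t_j+t)$ by the identity in \eqref{ind}. Then $|w_n^0(t_j+t)|=|(w-P_Nw')_n(t)|$ for every $n$. So \eqref{ind} holds up to time $t_{j+1}$ with a larger $C$. After $j_*$ steps the claim is proved.

Let $\theta'_n$ be the phase of the theorem formed from $a'$. On each step, $e^{i\theta'_n}a'_n$ changes by a unimodular multiple of $w'_n$. Therefore
\begin{equation}\label{last}
\sup_{0\le t\le T_*}\|e^{i\theta'(t)}a'(t)-P_{N'}z\|_{h^\rho}\le C .
\end{equation}
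By \eqref{ind} and \eqref{last}, $a$ and $a'$ are uniformly bounded in $h^s$ for $s<\frac12$. Splitting at $n=\sqrt N$ as before, we obtain
\[
\sup_{0\le t\le T_*}\|a(t)-a'(t)\|_{\ell^2}\le CN^{-\delta/3}.
\]
Since $N'$ can be taken arbitrarily large, the approximations are Cauchy. Interpolation gives \eqref{conv}, with an exponent independent of $T_*$, and $K=\infty$ is included as in part (a). The $L^3$ bound of part (a) holds for $a'$ on each step, so the limit solves (NLS).

Finally, let $N'\to\infty$ in \eqref{last}. By Fatou's lemma, the function in \eqref{struct} is bounded in $H^\rho$. It is continuous in $L^2$, and hence in $H^{\rho'}$ for every $\rho'<\rho$. Taking sequences $\rho\uparrow1$ and $T_*\uparrow\infty$ finishes the proof. \qed

\end{document}
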